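\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title[$p$-Gauss curvature flow]
{A short proof of the regularity of the interface\\ in the $p$-Gauss curvature flow with flat side}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of Huang, Wang and Zhou: in the $p$-Gauss curvature flow with $p>\frac1n$, the boundary of a non-degenerate flat side is smooth and uniformly convex until the flat side vanishes. The main observation is that a power of the second derivative of the support function in a fixed direction is a subsolution of the linearized flow. The remaining steps reduce to the classical interior estimates for uniformly parabolic equations.
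\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $\Omega_0\subset\R^{n+1}$, $n\ge2$, be a convex body with boundary $\M_0$. For $p>0$, the $p$-Gauss curvature flow deforms $\M_0$ by
\begin{equation}\label{flow}
\p_tX=-K^p\nu ,
\end{equation}
where $K$ denotes the Gauss curvature and $\nu$ the outward unit normal.

The case $p=1$ goes back to Firey \cite{F}. By Tso \cite{T} and Chow \cite{C85}, a smooth, uniformly convex hypersurface keeps these properties until it contracts to a point. The limiting shape is round when $p>\frac1{n+2}$; see \cite{BCD} and the references there. For an arbitrary convex body, Andrews \cite{A00} constructed a unique viscosity solution $\M_t=\p\Omega_t$. It is continuous in $t$, and is characterized by comparison with smooth, uniformly convex solutions from inside and from outside. This is the solution considered below.

When $p>\frac1n$, a flat side of $\M_0$ survives for a positive time \cite{H,A00}, and one asks whether its boundary, the interface, is smooth. Daskalopoulos and Hamilton \cite{DH} proved this for short time when $p=1$; see also \cite{CW}. For surfaces, regularity up to the vanishing time is due to Daskalopoulos and Lee \cite{DL} for $p=1$, and to Kim, Lee and Rhee \cite{KLR} for $\frac12<p<1$. Huang, Wang and Zhou \cite{HWZ} settled the problem for all $n$ and all $p>\frac1n$, building on the work of Huang, Tang and Wang \cite{HTW} on the Monge-Amp\`ere obstacle problem. In \cite{HWZ2} they went on to study the hypersurface near the interface. Our purpose is to give a simpler proof of the theorem of \cite{HWZ}.

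We adopt the setting of that theorem. Thus $\Omega_0\subset\{y_{n+1}\ge0\}$ has one flat side $F_0$, where $F_t=\Omega_t\cap\{y_{n+1}=0\}$. We regard $F_t$ as a subset of $\R^n$ and write $\Gamma_t=\p F_t$. The vanishing time $T^*$ is the supremum of the times at which $F_t$ has interior points. Near $F_0$, write $\M_0$ as a graph $y_{n+1}=v(y_1,\dots,y_n)$, and put
\[
\sigma=n-\frac1p,\qquad g=\Big(\frac{\sigma+1}{\sigma}\,v\Big)^{\frac{\sigma}{\sigma+1}} .
\]
The hypotheses are as follows.
\begin{itemize}
\item[(I1)] The principal curvatures of $\Gamma_0$ and of the level sets $\{v=\eps\}$, $\eps>0$ small, lie between two positive constants.
\item[(I2)] $|Dg|$ lies between two positive constants on $\Gamma_0$.
\item[(I3)] $\M_0\setminus F_0$ is smooth and locally uniformly convex, and $g\in C^{2+\alpha}_\mu(\overline{\{v>0\}})$.
\end{itemize}
The last condition refers to local $C^2$ coordinates $\eta=(\eta',\eta_n)$ in which $\{v>0\}$ becomes $\{\eta_n>0\}$. It requires that
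\begin{equation}\label{mu}
g,\quad g_i,\quad g_n,\quad g_{ij},\quad \sqrt{\eta_n}\,g_{in},\quad \eta_ng_{nn}\qquad(i,j<n)
\end{equation}
be H\"older continuous functions of $(\eta',\sqrt{\eta_n})$ up to $\{\eta_n=0\}$. We use only their continuity.

\begin{theorem}[\cite{HWZ}, Theorem 1.1]\label{main}
Let $p>\frac1n$ and let {\rm (I1)--(I3)} hold. Then $\Gamma_t$ is smooth and uniformly convex for every $t\in(0,T^*)$. In fact the support function of $F_t$ belongs to $C^\infty(\Sp^{n-1}\times(0,T^*))$.
\end{theorem}

To describe the proof, let $H(z,t)=\max_{y\in\Omega_t}y\cdot z$ be the support function and let $e=e_{n+1}$. The flat side is a conical singularity of $H$ in the direction $-e$. Our key lemma says that on the unit sphere
\[
(H_{ee})^{1/\beta},\qquad \beta=\sigma+1,
\]
is a subsolution of the linearized flow. So are $H$ itself and its second derivatives along rotations, while the speed is a solution. The linear maximum principle therefore bounds these three quantities by the speed, which in turn is bounded by Chow's Harnack inequality. This gives all the second derivative estimates at once.

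These estimates mean that the function $U(\xi,s,t)=H(\xi,1,-s^{-2/\sigma},t)$ solves
\begin{equation}\label{eqU}
-U_t\,(\det A[U])^p=f,\qquad A[U]:=D^2U+b\,\frac{U_s}{s}\,e_n\otimes e_n,\qquad b=1+\frac2\sigma,
\end{equation}
with $-U_t$ and $A[U]$ bounded above and below. Here $f$ is an explicit positive function, and $U(\xi,0,t)$ is the support function of $F_t$ at $(\xi,1)$. We apply the Krylov-Safonov estimate, with one extra space variable, directly to $U_s/s$. Then \eqref{eqU} is a concave equation with H\"older coefficients, and so $U\in C^{2+\alpha}$. Higher regularity follows from the Schauder estimate for the heat equation, after an averaging in $s$.

Several ideas are taken from earlier work. Equation \eqref{eqU} is the equation of \cite{HWZ,HTW}, written in a flat chart. The comparison of $H_{ee}$ with a power of the speed comes from \cite[Lemma 3.3]{HWZ}, where it is made locally with a variable exponent. Our contribution there is that on the sphere, with the exponent $\beta$, the error terms cancel. A H\"older estimate for $U_s/s$, using a singular barrier and followed by even reflection, is applied in \cite[Section 4]{HWZ} to blow-up limits, after a partial Legendre transform. Similar quotients occur in \cite{K83,S}. The averaging operators are the classical ones of Sonine \cite{KaS}.

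The proof does not use the short time theory of \cite{DH}, the regularity results of \cite{DS}, or any estimate for degenerate equations from the literature. It also dispenses with the Pogorelov estimates, the Bernstein theorem, the blow-up analysis and the continuity method of \cite{HWZ}.

The subsolutions are found in Section \ref{s2} and applied in Section \ref{s3}. Section \ref{s4} contains the $C^{2+\alpha}$ regularity of $U$, and Section \ref{s5} completes the proof of Theorem \ref{main}.

\medskip
\noindent{\bf Notation.}
We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ for $a\lesssim b\lesssim a$. Symmetric matrices are compared as quadratic forms. The constants may depend on $\M_0,n,p$ and on the times and the origin fixed in Section \ref{s3}, but never on $\eps$. The derivative $D$ is spatial. H\"older spaces are parabolic: $[w]_\alpha$ is the seminorm for the distance $|x-y|+|t-t'|^{1/2}$, and $[w]_{2+\alpha}=[w_t]_\alpha+[D^2w]_\alpha$. The full norms are $\|w\|_\alpha$ and $\|w\|_{2+\alpha}$, and $\|w\|_0=\sup|w|$. Finally, $Q_r$ denotes a cylinder $B_r(x_0)\times(t_0-r^2,t_0+r^2)$.

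\section{Subsolutions of the linearized flow}\label{s2}

In this section the solution is smooth and uniformly convex. Let $h$ be the restriction of $H$ to $\Sp^n$, and set $W[\varphi]=\nabla^2\varphi+\varphi I$ for functions $\varphi$ on $\Sp^n$. Equivalently, $W[\varphi]$ is the Hessian of the $1$-homogeneous extension of $\varphi$, restricted to the tangent space. Then \eqref{flow} reads
\begin{equation}\label{eqh}
h_t=-S,\qquad S:=(\det W[h])^{-p}.
\end{equation}
For $z_0\in\Sp^n$, the function $u(x,t)=H(z_0+x,t)$, $x\in z_0^\perp$, satisfies the usual equivalent equation
\begin{equation}\label{equ}
-u_t(\det D^2u)^p=(1+|x|^2)^{-m/2},\qquad m=(n+2)p-1 .
\end{equation}
The linearization of $\log(-h_t)+p\log\det W[h]=0$ is
\[
\cL\varphi=\frac{\varphi_t}{h_t}+p\tr\big(W[h]^{-1}W[\varphi]\big).
\]
Since $h_t<0$, functions with $\cL\varphi\ge0$ are subsolutions.

Write $z=(z',z_{n+1})$ and $d=|z'|$. By a \emph{horizontal rotation} we mean a map
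\[
Rz=(z\cdot\theta_1)\theta_2-(z\cdot\theta_2)\theta_1,
\]
with $\theta_1,\theta_2$ orthonormal and perpendicular to $e$. Let $h_{RR}=\p_\lambda^2|_{\lambda=0}\,h(\exp(\lambda R)z,t)$, and let $e^\top$ be the component of $e$ tangent to $\Sp^n$. Then
\begin{equation}\label{RR}
h_{RR}=W[h](Rz,Rz)+DH\cdot R^2z,\qquad H_{ee}=W[h](e^\top,e^\top),
\end{equation}
where $|Rz|,|R^2z|\le d$ and $|e^\top|=d$.

\begin{lemma}\label{easy}
We have $\cL S=0$, $\cL z_{n+1}=0$, $\cL h=1+np>0$ and $\cL h_{RR}\ge0$.
\end{lemma}

\begin{proof}
The first identity is the time derivative of the equation, and the next two are immediate. For the inequality, differentiate the equation twice along the family of solutions $h(\exp(\lambda R)z,t)$, and use the concavity of $\log$ and of $\log\det$.
\end{proof}

The exponent $\beta=n+1-\frac1p>1$ enters the next lemma through the two identities
\begin{equation}\label{beta}
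p(\beta+1)=m,\qquad 1+p\beta+p(n-1)=2np .
\end{equation}

\begin{lemma}\label{key}
On $\Sp^n\setminus\{\pm e\}$ we have $\cL\big(H_{ee}^{1/\beta}\big)\ge0$.
\end{lemma}

\begin{proof}
Fix $z_0\ne\pm e$. Write $e=e'+az_0$ with $e'\perp z_0$, and use the chart \eqref{equ} centred at $z_0$. Since $D^2H(z)z=0$, we have
\[
H_{ee}(z_0+x)=q:=u_{ij}Z_iZ_j,\qquad Z=e'-ax .
\]
As $H_{ee}$ is homogeneous of degree $-1$, the $1$-homogeneous extension of $H_{ee}^{1/\beta}|_{\Sp^n}$ equals
\[
P=(1+|x|^2)^{\frac{\beta+1}{2\beta}}q^{1/\beta}
\]
in this chart. Let $(u^{ij})=(D^2u)^{-1}$ and $L=u_t^{-1}\p_t+pu^{ij}\p_{ij}$. We must show that $LP\ge0$ at $x=0$, where all computations below take place. By the first identity in \eqref{beta},
\begin{equation}\label{LP}
\beta q^{1-1/\beta}LP=Lq-p\Big(1-\frac1\beta\Big)\frac{u^{ij}q_iq_j}{q}+m\,q\sum_iu^{ii}.
\end{equation}

Put
\[
\kappa=\frac{\p_{e'}u_t}{u_t},\qquad M=(D^2u)^{-1/2}(\p_{e'}D^2u)(D^2u)^{-1/2},\qquad N=M-2aI .
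\]
Differentiating the logarithm of \eqref{equ} once and twice in the direction $e'$ gives
\[
\kappa+p\tr M=0,\qquad Lu_{e'e'}=\kappa^2+p|M|^2-m|e'|^2 .
\]
Since $\p_iZ_j=-a\delta_{ij}$, it follows that
\begin{align*}
Lq&=Lu_{e'e'}-4ap\tr M+2npa^2=\kappa^2+p|N|^2-2npa^2-m|e'|^2,\\
Dq&=(D^2u)^{1/2}N(D^2u)^{1/2}e' .
\end{align*}
Express $N$ in an orthonormal basis whose first vector is $q^{-1/2}(D^2u)^{1/2}e'$. Then $u^{ij}q_iq_j/q=\sum_iN_{1i}^2$. Moreover $q\sum_iu^{ii}\ge|e'|^2$. So \eqref{LP} yields
\[
\beta q^{1-1/\beta}LP\ \ge\ E-2npa^2,\qquad E:=\kappa^2+\frac p\beta N_{11}^2+p\sum_{i\ge2}N_{ii}^2 .
\]
Finally $\kappa+p\tr N=-2npa$. By the Cauchy-Schwarz inequality and the second identity in \eqref{beta},
\[
(2npa)^2\le\big(1+p\beta+p(n-1)\big)E=2np\,E .
\]
Hence $E\ge2npa^2$, as required.
\end{proof}

\section{Estimates near the singular direction}\label{s3}

We return to the solution with a flat side. Fix $0<T_1<T_2<T_3<T^*$, and place the origin in the interior of $F_{T_3}$. Let $h_0=h(\cdot,0)$. The bodies $\Omega_t$ decrease and lie in $\{y_{n+1}\ge0\}$. Hence
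\begin{equation}\label{C0}
d\lesssim h\le h_0\ \ \text{on }\Sp^n\times[0,T_3],\qquad h_0\lesssim d\ \ \text{on }\{z_{n+1}\le0\},
\end{equation}
and $h_0$ vanishes only at $-e$. Conditions (I1)--(I3) are used only in the following lemma.

\begin{lemma}\label{init}
On $\Sp^n\setminus\{-e\}$ the function $h_0$ is smooth and $W[h_0]>0$. Near $-e$ we have $W[h_0]\lesssim d^{-1}I$. Moreover there is a constant $C_0$ such that, for all horizontal rotations $R$,
\begin{equation}\label{t0}
\max\big\{h,\ h_{RR},\ H_{ee}^{1/\beta}\big\}\le C_0S\qquad\text{on }\Sp^n\setminus\{-e\}\ \text{ at }t=0 .
\end{equation}
\end{lemma}

\begin{proof}
We first work near $\Gamma_0$, in the coordinates of \eqref{mu}. By (I2), $g_n\approx1$ and $g\approx\eta_n$. The functions $\eta_ng_{nn}$ and $\sqrt{\eta_n}g_{in}$, $i<n$, vanish on $\{\eta_n=0\}$. Otherwise, integrating $g_{nn}$ in $\eta_n$, or $g_{in}$ in $\eta_i$, we would find that $g_n$ is unbounded. Integrating $g_{in}$ in $\eta_n$ gives $g_i=O(\sqrt{\eta_n})$. So a unit vector $\tau$ tangent to a level set of $g$ has $\eta_n$-component $O(\sqrt{\eta_n})$.

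The Hessians of $g$ in the variables $\eta$ and $y$ differ by a bounded term. Therefore, in the variables $y$ and with $\nu=Dg/|Dg|$,
\[
g\,g_{\nu\nu}\to0,\qquad\sqrt g\,g_{\tau\nu}\to0\qquad\text{as }y\to\Gamma_0 .
\]
Also $g_{\tau\tau}\approx1$, by (I1) and (I2). Now
\[
Dv=g^{1/\sigma}Dg,\qquad D^2v=g^{1/\sigma}\Big(D^2g+\frac{Dg\otimes Dg}{\sigma g}\Big).
\]
Thus $r:=|Dv|\approx g^{1/\sigma}$, and $D^2v\approx\diag(r,\dots,r,r^{1-\sigma})$ in an orthonormal frame with last vector $\nu$.

In particular $v$ is $C^1$ across $\Gamma_0$, so the only normal along $F_0$ is $-e$. The first assertion now follows from (I3). For small $x$, the function $u(x)=H(x,-1,0)$ is the Legendre transform of $v$. At $x=Dv=r\nu$ we therefore have
\[
D^2u\approx\diag(r^{-1},\dots,r^{-1},r^{\sigma-1}),\qquad d\approx r .
\]
Consequently, near $-e$,
\[
W[h_0]\lesssim d^{-1}I,\qquad S\approx(\det D^2u)^{-p}\approx d,\qquad H_{ee}\approx x_ix_ju_{ij}\approx d^{\beta}.
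\]
Together with \eqref{C0} and \eqref{RR}, this gives \eqref{t0} near $-e$. Elsewhere \eqref{t0} holds by compactness.
\end{proof}

\begin{proposition}\label{C11}
In $\{z\in\Sp^n: z_{n+1}<0,\ d>0\}\times(T_1,T_2)$, the function $h$ is a smooth solution of \eqref{eqh} with $W[h]>0$, and
\begin{equation}\label{est}
-h_t\approx d,\qquad H_{ee}\lesssim d^{\beta},\qquad H_{\tau\tau}\lesssim d^{-1}
\end{equation}
for all unit vectors $\tau$ perpendicular to $z$ and $e$.
\end{proposition}

\begin{proof}
\emph{Step 1: approximation.} Let $\chi$ be a smooth convex function on $[0,\infty)$ which is constant near $0$ and satisfies $\chi(\lambda)=\lambda$ for $\lambda\ge1$. Then $0\le\chi'\le1$, $\chi>0$ and $\chi-\lambda\chi'\ge0$. The function $h_0^\eps=\eps\chi(h_0/\eps)$ is smooth on $\Sp^n$, and $h_0\le h_0^\eps\le h_0+\eps$. With $\lambda=h_0/\eps$,
\begin{equation}\label{Weps}
W[h_0^\eps]=\chi'W[h_0]+\eps^{-1}\chi''\,\nabla h_0\otimes\nabla h_0+\eps(\chi-\lambda\chi')I>0 .
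\end{equation}

Let $h^\eps$ be the smooth solution of \eqref{eqh} starting from $h_0^\eps$ \cite{T,C85}, and let $S^\eps$ be its speed. By comparison $h^\eps\ge h$, so $h^\eps$ exists on $[0,T_3]$. Its initial body lies in a dilate of $\Omega_0$ about an interior point, with ratio tending to $1$ as $\eps\to0$. Comparison and the scaling invariance of \eqref{flow} then give $h^\eps\to h$.

\emph{Step 2: the maximum principle.} Let $\Phi$ be any of $h^\eps$, $h^\eps_{RR}$, $(H^\eps_{ee})^{1/\beta}$. We claim that, for a large constant $C_1$ and all small $\eps$,
\begin{equation}\label{mp}
\Phi\le\Psi:=(C_0+1)S^\eps-\delta z_{n+1}\quad\text{on }\Sp^n\times[0,T_3],\qquad\delta=C_1\eps^{1/\beta}.
\end{equation}
Consider first $t=0$. On $\{h_0\le\eps\}$ we have $d\lesssim\eps$ and $z_{n+1}\le-\frac12$. There \eqref{Weps} gives $W[h_0^\eps]\lesssim d^{-1}I$, so $\Phi\lesssim\eps^{1/\beta}$ by \eqref{RR}. Thus \eqref{mp} holds on this set if $C_1$ is large. On $\{h_0>\eps\}$ we have $h_0^\eps=h_0$. There \eqref{mp} follows from \eqref{t0}, because $S(\cdot,0)$ has a positive lower bound on the closed upper hemisphere.

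Let $\cL$ be the linearized operator at $h^\eps$. By Lemmas \ref{easy} and \ref{key}, $\cL\Psi=0$ and $\cL\Phi\ge0$. The maximum principle gives \eqref{mp} for $h^\eps$ and $h^\eps_{RR}$. In particular $\Psi\ge0$. Hence $(H^\eps_{ee})^{1/\beta}-\Psi$ can be positive only away from $\pm e$, where it is a smooth subsolution. So \eqref{mp} holds in the third case too.

\emph{Step 3: upper bound for the speed.} The Harnack inequality of Chow \cite{C91}, in the form given in \cite{A94}, states that $t^{np/(np+1)}S^\eps(z,t)$ is nondecreasing in $t$ for each fixed $z$. Since $h^\eps(\cdot,T_3)\ge0$, for $t\in[T_1,T_2]$ we obtain
\begin{equation}\label{speed}
h_0(z)+\eps\ \ge\ \int_t^{T_3}S^\eps(z,t')\,dt'\ \ge\ (T_3-T_2)\frac{T_1}{T_3}\,S^\eps(z,t).
\end{equation}

\emph{Step 4: the limit.} Fix $d_0>0$, and consider the region $z_{n+1}<0$, $d\ge d_0$, $T_1\le t\le T_2$. For $\eps$ sufficiently small in terms of $d_0$, the estimates \eqref{C0}, \eqref{mp} and \eqref{speed} give
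\[
S^\eps\approx d,\qquad H^\eps_{ee}\lesssim d^\beta,\qquad h^\eps_{RR}\lesssim d,
\]
with constants independent of $d_0$. Taking $\theta_1=z'/d$ and $\theta_2=\tau$ in \eqref{RR}, we get $d^2H^\eps_{\tau\tau}\lesssim d$. Thus $h^\eps$ satisfies \eqref{est} in this region.

The vectors $z$, $e$ and $\tau$ span $\R^{n+1}$, and $D^2H^\eps\ge0$ annihilates $z$. So $W[h^\eps]$ is bounded above in the region. It is also bounded below, since $\det W[h^\eps]=(S^\eps)^{-1/p}$. Equation \eqref{eqh} is therefore concave and uniformly parabolic there, uniformly in $\eps$. By the interior Evans-Krylov and Schauder estimates \cite{L}, $h^\eps\to h$ smoothly on compact subsets of the interior of the region. As $d_0$ is arbitrary, the proposition follows.
\end{proof}

\section{\texorpdfstring{$C^{2+\alpha}$}{C2+alpha} regularity for a singular parabolic Monge-Amp\`ere equation}\label{s4}

Let $x=(\xi,s)\in\R^{n-1}\times\R$, so that $x_n=s$. Put
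\[
\Sigma=\{|\xi|<1,\ |s|<1,\ T_1<t<T_2\},\qquad\Sigma^+=\Sigma\cap\{s>0\}.
\]
On $\Sigma^+$ define
\[
U(\xi,s,t)=H(\xi,1,-s^{-2/\sigma},t),\qquad V=\frac{U_s}{s},\qquad A=A[U].
\]
Let $\phi(\cdot,t)$ be the support function of $F_t$ in $\R^n$. Since $\Omega_t\subset\{y_{n+1}\ge0\}$,
\begin{equation}\label{trace}
\lim_{s\to0}U(\xi,s,t)=\phi(\xi,1,t).
\end{equation}

\begin{lemma}\label{chart}
In $\Sigma^+$ the function $U$ solves \eqref{eqU} with
\[
f=\Big(\frac2\sigma\Big)^{2p}\big(1+(1+|\xi|^2)|s|^{4/\sigma}\big)^{-m/2},
\]
and we have $-U_t\approx1$, $A\approx I$ and $0\le V\lesssim1$.
\end{lemma}

\begin{proof}
Let $u(\xi,\lambda,t)=H(\xi,1,-\lambda,t)$ for $\lambda>1$. The vector $z=(\xi,1,-\lambda)$ has length comparable to $\lambda$, and $d\approx\lambda^{-1}$ at $z/|z|$. By homogeneity, \eqref{C0} and \eqref{est} give, at $z$,
\[
0\le u\lesssim1,\qquad-u_t\approx1,\qquad u_{\lambda\lambda}=H_{ee}\lesssim\lambda^{-\sigma-2},\qquad H_{\tau\tau}\lesssim1 .
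\]
The second derivative of $H$ along $(\xi,1,0)=z+\lambda e$ equals $\lambda^2H_{ee}\lesssim1$. Hence $D^2_\xi u\lesssim I$. As $u$ is bounded and convex in $\lambda$, we have $u_\lambda\to0$ as $\lambda\to\infty$. Integration then gives $0\le-u_\lambda\lesssim\lambda^{-\sigma-1}$.

Now let $\lambda=s^{-2/\sigma}$ and $\ell=\frac\sigma2s^{b}$. Then $\p_\lambda=-\ell\p_s$ and $\ell^2=\frac{\sigma^2}4\lambda^{-\sigma-2}$, and
\[
u_\lambda=-\ell sV,\qquad u_{\xi_i\lambda}=-\ell A_{in},\qquad u_{\lambda\lambda}=\ell^2A_{nn}.
\]
Hence $0\le V\lesssim1$, $0<A\lesssim I$ and $\det D^2u=\ell^2\det A$. Since $m=p(\sigma+2)$, equation \eqref{equ} with $z_0=e_n$ turns into \eqref{eqU}. It gives $\det A\approx1$, whence $A\approx I$.
\end{proof}

The next proof uses the weak Harnack inequality of Krylov and Safonov \cite{KS,W1} in the following form. Let $\psi\ge0$ be a continuous viscosity supersolution in $Q_r$ of the extremal equation $\psi_t=\mathcal P^-(D^2\psi)$, where $\mathcal P^-$ is Pucci's minimal operator. Suppose $\psi\ge\omega$ on half of
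\[
Q_r^-:=B_{r/2}(x_0)\times\big(t_0-\tfrac34r^2,\ t_0-\tfrac12r^2\big).
\]
Then $\psi\ge c\,\omega$ on $Q_{r/2}$, where $c>0$ depends only on the dimension and the ellipticity constants.

\begin{lemma}\label{holder}
The even extension of $V$ in $s$ is locally H\"older continuous in $\Sigma$.
\end{lemma}

\begin{proof}
Let $(a^{ij})=-pU_tA^{-1}\approx I$ and
\[
L_1=-\p_t+a^{ij}\p_{ij}+(b+2)\frac{a^{nn}}{s}\p_s .
\]
Differentiate the logarithm of \eqref{eqU} in $s$, substitute $U_s=sV$, and multiply by $-U_t/s$. This gives
\[
L_1V=-\frac2s\sum_{i<n}a^{in}V_i-\frac{U_t}{s}(\log f)_s .
\]
For $i<n$, Cramer's rule shows that $|a^{in}|\lesssim\sum_{j<n}|A_{jn}|=s\sum_{j<n}|V_j|$. Hence
\begin{equation}\label{eqV}
|L_1V|\lesssim|DV|^2+s^{\gamma-2},\qquad\gamma=\min\{1,4/\sigma\}.
\end{equation}
We also note that $L_1s^{-b-1}=0$ and $L_1s^\gamma\gtrsim s^{\gamma-2}$.

Now set $s=|Y|$ with $Y\in\R^2$, and regard functions of $(\xi,s,t)$ as functions of $(\xi,Y,t)$. In a polar frame, the Hessian of such a function $w$ is $\diag(D^2_{\xi,s}w,\ w_s/s)$. So, off the null set $\{Y=0\}$, $L_1$ acts as a uniformly parabolic operator without lower order terms.

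Take any cylinder $Q_r$ in the new domain, and let $\omega=\osc_{Q_r}V$, the set $\{Y=0\}$ being omitted. One of the two functions $\sup_{Q_r}V-V$ and $V-\inf_{Q_r}V$ is at least $\omega/2$ on half of $Q_r^-$. Call it $w$, and put
\[
\psi=1-\exp(-C_2w)+C_3\Big(\sup_{Q_r}s^\gamma-s^\gamma\Big).
\]
By \eqref{eqV}, $L_1\psi\le0$ if we choose first $C_2$ and then $C_3$ large, independently of $Q_r$. Since $V$ is bounded, $w\lesssim\psi\lesssim w+r^\gamma$.

The function $\psi_\eps=\min\{\psi+\eps s^{-b-1},\ \sup_{Q_r}\psi\}$ is constant near $\{Y=0\}$. It is therefore a continuous viscosity supersolution of the extremal equation in all of $Q_r$, and $\psi_\eps\ge\psi$. The weak Harnack inequality gives $\psi_\eps\gtrsim\omega$ on $Q_{r/2}$. Letting $\eps\to0$, we obtain $w\ge c\,\omega-Cr^\gamma$ there, so that
\[
\osc_{Q_{r/2}}V\le(1-c)\osc_{Q_r}V+Cr^\gamma .
\]
The lemma follows by iteration.
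\end{proof}

We next recall the Evans-Krylov theorem with H\"older coefficients \cite{W2}. Let $F(M,x,t)$ be uniformly elliptic and concave in $M$. Suppose that $F(M,\cdot,\cdot)$ has $C^{\alpha_0}$ norm at most $C(1+|M|)$, for some $\alpha_0>0$. Then every continuous viscosity solution of $w_t=F(D^2w,x,t)$ is locally in $C^{2+\alpha}$ for some $\alpha>0$.

\begin{proposition}\label{C2a}
The even extension of $U$ in $s$ is in $C^{2+\alpha}$ near each point of $\Sigma$, for some $\alpha\in(0,\gamma)$.
\end{proposition}

\begin{proof}
The extension is Lipschitz, has $U_s=0$ on $\{s=0\}$, and solves \eqref{eqU} for $s\ne0$. The function $G(M)=-(\det M)^{-p}$ is concave on positive definite matrices. Choose $\Lambda$ with $\Lambda^{-1}I\le A\le\Lambda I$. Let $\widetilde G$ be the infimum of the tangent planes of $G$ at the points of $\{\Lambda^{-1}I\le M\le\Lambda I\}$. Then $\widetilde G$ is concave and uniformly elliptic on all symmetric matrices, and for $s\ne0$
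\begin{equation}\label{frozen}
U_t=F(D^2U,x,t),\qquad F(M,x,t):=f(x)\,\widetilde G\big(M+bV(x,t)\,e_n\otimes e_n\big).
\end{equation}
By Lemma \ref{holder}, $F$ locally satisfies the hypotheses of the theorem just quoted.

The functions $U\pm\eps|s|$ also solve \eqref{frozen} for $s\ne0$, with the same $F$. On $\{s=0\}$, no smooth function touches $U+\eps|s|$ from above or $U-\eps|s|$ from below. So these are a viscosity subsolution and a viscosity supersolution in $\Sigma$, respectively. Letting $\eps\to0$, we see that $U$ is a viscosity solution in $\Sigma$, and the theorem applies.
\end{proof}

\section{Higher regularity for \texorpdfstring{$U$}{U}}\label{s5}

\subsection{A linear estimate}

In this section cylinders are centred on $\{s=0\}$, and ``even'' refers to the variable $s$. An even function $w$ satisfies $w_s/s=\int_0^1w_{ss}(\xi,\lambda s,t)\,d\lambda$. Hence the supremum and the H\"older seminorm of $A[w]$ are controlled by those of $D^2w$.

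The following lemma is a variant of the Schauder estimate in \cite{DH}. We deduce it from the classical one \cite{K96}, which for a bounded classical solution of $\Delta w-w_t=\varphi$ in the whole space-time, with $\varphi\in C^\alpha$, gives $[w]_{2+\alpha}\le C[\varphi]_\alpha$.

\begin{lemma}\label{schauder}
Let $Lw=-w_t+a^{ij}A_{ij}[w]$, where $(a^{ij})\in C^\alpha(\overline{Q_\rho})$ is uniformly elliptic and $a^{in}=0$ on $\{s=0\}$ for $i<n$. Then every even $w\in C^{2+\alpha}(\overline{Q_\rho})$ satisfies
\[
\|w\|_{2+\alpha;Q_r}\le C\big(\|Lw\|_{\alpha;Q_\rho}+\|w\|_{0;Q_\rho}\big).
\]
Here $r>0$ and $C$ depend only on $n,b,\alpha,\rho$, the ellipticity constants and $\|a^{ij}\|_\alpha$.
\end{lemma}

\begin{proof}
Let $B_b=\p_s^2+bs^{-1}\p_s$. For $k>b$ define the average
\[
J_{b,k}w(s)=c_{b,k}\int_0^1w(\lambda s)\,\lambda^b(1-\lambda^2)^{\frac{k-b}2-1}\,d\lambda ,
\]
normalized by $J_{b,k}1=1$. It does not increase H\"older seminorms. We have
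\[
J_{b,k}s^{2j}=\prod_{i=0}^{j-1}\frac{b+1+2i}{k+1+2i}\ s^{2j},\qquad B_bs^{2j}=2j(2j-1+b)s^{2j-2}.
\]
Fix an \emph{integer} $k\in(b,b+2)$. These formulas show that
\begin{equation}\label{sonine}
B_kJ_{b,k}w=J_{b,k}B_bw,\qquad J_{k,b+2}J_{b,k}B_bw=(b+1)\frac{w_s}{s}
\end{equation}
for even polynomials in $s$. By density, \eqref{sonine} holds for all even $C^2$ functions.

Suppose first that $a^{ij}=\delta_{ij}$ and that $w$ has compact support, and let $\varphi=Lw$. The operator $B_k$ is the radial Laplacian in $\R^{k+1}$. By \eqref{sonine}, the bounded function $(J_{b,k}w)(\xi,|Y|,t)$, $Y\in\R^{k+1}$, solves the heat equation with right-hand side $(J_{b,k}\varphi)(\xi,|Y|,t)$. The classical estimate bounds its Laplacian in $Y$, which gives $[J_{b,k}B_bw]_\alpha\le C[\varphi]_\alpha$. The second identity in \eqref{sonine} then gives $[w_s/s]_\alpha\le C[\varphi]_\alpha$. Applying the classical estimate to $\Delta w-w_t=\varphi-bw_s/s$, we conclude that
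\begin{equation}\label{model}
[w]_{2+\alpha}\le C[Lw]_\alpha .
\end{equation}

In general, let $L_0$ be $L$ with its coefficients frozen at the centre. The frozen matrix is block diagonal. So a linear change of $\xi$ and a dilation of $s$ show that \eqref{model} holds for $L_0$. If $w$ is even and supported in $Q_{2r}$, then $[(L-L_0)w]_\alpha\le Cr^\alpha[w]_{2+\alpha}$. Thus \eqref{model} holds for $L$ and such $w$ when $r$ is small.

Finally, let $r\le r_1<r_2\le2r$. Let $\zeta$ be an even cut-off function, equal to $1$ on $Q_{r_1}$ and supported in $Q_{r_2}$. Apply the estimate to $\zeta w$, using $L(\zeta w)=\zeta Lw+2a^{ij}\zeta_iw_j+wL\zeta$. After interpolating the terms $\|w\|_\alpha$ and $\|Dw\|_\alpha$, we get
\[
\|w\|_{2+\alpha;Q_{r_1}}\le\tfrac12\|w\|_{2+\alpha;Q_{r_2}}+C(r_2-r_1)^{-C}\big(\|Lw\|_{\alpha;Q_\rho}+\|w\|_{0;Q_\rho}\big).
\]
The usual iteration over $r_1,r_2$ removes the first term on the right.
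\end{proof}

\subsection{Proof of Theorem \ref{main}}

Fix a point of $\Sigma\cap\{s=0\}$. Let $\p$ stand for any derivative in $\xi$ or $t$, and $\p_\eps$ for the corresponding difference quotient. Both preserve evenness. We show by induction that $\p^jU\in C^{2+\alpha}$ near the point, for every $j$. The case $j=0$ is Proposition \ref{C2a}.

Write \eqref{eqU} as $U_t=fG(A)$, where $G(A)=-(\det A)^{-p}$. Since $\alpha<\gamma$, all the functions $\p^jf$ are in $C^\alpha$. On $\{s=0\}$ we have $A_{in}=U_{is}=0$ for $i<n$. Hence $A$ and $DG(A)$ are block diagonal there.

Let $A^\eps$ be the translate of $A$ occurring in $\p_\eps A$. The function $\p_\eps U$ is bounded uniformly in $\eps$, and satisfies
\[
-(\p_\eps U)_t+a_\eps^{ij}A_{ij}[\p_\eps U]=-G(A^\eps)\,\p_\eps f,\qquad
(a_\eps^{ij})=f\int_0^1DG\big((1-\lambda)A+\lambda A^\eps\big)\,d\lambda .
\]
The coefficients satisfy the hypotheses of Lemma \ref{schauder} uniformly in $\eps$, and the right-hand side is bounded in $C^\alpha$. Letting $\eps\to0$, we find that $\p U\in C^{2+\alpha}$ near the point.

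Suppose now that the claim holds up to order $j\ge1$. Then $w=\p^jU$ solves
\[
Lw:=-w_t+a^{il}A_{il}[w]=\varphi,\qquad(a^{il})=fDG(A),
\]
where $\varphi$ is a smooth function of $A,\dots,\p^{j-1}A$ and $f,\dots,\p^jf$. In particular $\p a^{il}$ and $\p\varphi$ are in $C^\alpha$. So $L\p_\eps w$ is bounded in $C^\alpha$, while $\p_\eps w$ is bounded. Lemma \ref{schauder} gives $\p^{j+1}U\in C^{2+\alpha}$ near the point, which completes the induction.

By \eqref{trace}, $\phi(\xi,1,t)=U(\xi,0,t)$ is therefore smooth in $(\xi,t)$. By Lemma \ref{chart}, $D^2_\xi\phi\approx I$. The direction $e_n$ may be replaced by any unit vector perpendicular to $e$, and $0<T_1<T_2<T^*$ are arbitrary. Hence $\phi\in C^\infty(\Sp^{n-1}\times(0,T^*))$, and $\nabla^2\phi+\phi I>0$ on $\Sp^{n-1}$. It follows that $\Gamma_t=D\phi(\Sp^{n-1},t)$ is a smooth hypersurface of $\R^n$, whose principal radii are the eigenvalues of this positive definite matrix. This proves Theorem \ref{main}. \qed

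\end{document}
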